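\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exmp}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Rad}{Rad}
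\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Adjoint Orbits and Shadows]{A Short Proof of the Classification of Adjoint Orbits by Shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a smooth closed $\Z$-subgroup scheme of $\GL_n$ whose Lie lattice over a compact discrete valuation ring $\oo$ of characteristic $0$ is quadratic. Zordan classified the adjoint orbits modulo $\pp^{r+1}$ above an element $a$ modulo $\pp^r$ by the co-adjoint orbits of the shadow of $a$. We give a short proof, in which the classification, the shadows of the lifts and the numbers of lifts all follow from one identity. The original proof tacitly uses a condition on the prime and a condition on the form. We state both, and show that the classification is false if either is omitted. We also give a short computation of the representation zeta function of the principal congruence subgroups of $\SL_3(\oo)$.
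\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\oo$ be a compact discrete valuation ring of characteristic $0$, for instance a completion of the ring of integers of a number field. We write $\pp=\pi\oo$ for its maximal ideal, $\F_q$ for its residue field, $p$ for the characteristic of $\F_q$, and $e$ for the integer with $p\oo=\pp^e$. Fix a smooth closed $\Z$-subgroup scheme $\G\leq\GL_n$. Put $\g=\Lie(\G)(\oo)$, let $d$ be its rank, and for $t\geq 1$ set
\[
\oo_t=\oo/\pp^t,\qquad G_t=\G(\oo_t),\qquad \g_t=\Lie(\G)(\oo_t).
\]
A bar denotes reduction modulo $\pp$, and $g.x=\Ad_g(x)=gxg^{-1}$.

\begin{defn}
The \emph{shadow} of $x\in\g_t$ is the image in $G_1$ of the stabilizer of $x$ in $G_t$. Its \emph{Lie shadow} is the image in $\g_1$ of its centralizer in $\g_t$.
\end{defn}

\begin{ass}\label{ass:main}
We fix $r\geq1$ and $a\in\g_r$, with shadow $S$ and Lie shadow $\s$. By a \emph{lift} we mean a preimage of $a$ in $\g_{r+1}$. We suppose that some lift $b$ also has shadow $S$. We suppose too that $\g$ is \emph{quadratic}: it carries a symmetric bilinear form $B$ of unit determinant such that, for $x,y,z\in\g$ and $g\in\G(\oo)$,
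\begin{equation}\label{eq:inv}
B([x,y],z)=-B(y,[x,z]),\qquad B(g.y,g.z)=B(y,z).
\end{equation}
\end{ass}

\begin{ass}\label{ass:prime}
At least one of the following holds:
\begin{enumerate}
\item[(a)] $e<p-1$;
\item[(b)] $r<p$;
\item[(c)] the trace form of some representation of $\G$ over $\oo$ has unit determinant on $\g$.
\end{enumerate}
\end{ass}

Condition (a) holds at all but finitely many primes of a number field. Condition (c) holds at every prime for $\GL_n$, and also whenever the Killing form has unit determinant.

The group $S$ acts on $\s^\sharp=\Hom_{\F_q}(\s,\F_q)$ by $(\sigma.c)(y)=c(\sigma^{-1}.y)$. Every lift has the form $x=b+\pi^rz$ with $z\in\g_{r+1}$, and $x\mapsto\bar z$ is a bijection from the set of lifts to $\g_1$. We define
\[
c_x\in\s^\sharp,\qquad c_x(y)=B(\bar z,y).
\]
The next three theorems hold under Assumptions \ref{ass:main} and \ref{ass:prime}.

\begin{main}\label{thm:A}
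The map $x\mapsto c_x$ induces a bijection from the set of $G_{r+1}$-orbits in $\g_{r+1}$ that contain a lift of $a$ to the set of $S$-orbits in $\s^\sharp$.
\end{main}

\begin{main}\label{thm:B}
The shadow of a lift $x$ is equal to $\Stab_S(c_x)$.
\end{main}

\begin{main}\label{thm:C}
For any group $T$, the number of lifts whose shadow is isomorphic to $T$ is
\[
q^{d-\dim\s}\,\lvert\{c\in\s^\sharp\mid\Stab_S(c)\cong T\}\rvert .
\]
\end{main}

\begin{rem}\label{rem:hyp}
These are Theorems A--C of Zordan \cite{Z}. The statements there omit two hypotheses on which their proofs rely. Read literally, \cite[Theorem A]{Z} is false, and what we prove is its corrected form.

First, Assumption \ref{ass:prime} does not appear in \cite{Z}. However, \cite[Sections 2.2 and 3.2]{Z} parametrize the first congruence subgroup by the exponential series, which converges on $\pp$ only in case (a). For every $p$, Example \ref{ex:prime} is a counterexample with $e=p-1$ and $r=p$. So neither of the bounds in (a) and (b) can be raised.

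Second, the form is called ad-invariant in \cite{Z}, but its invariance under the group is used in \cite[Section 3.4]{Z}. The first identity in \eqref{eq:inv} implies the second if the generic fibre of $\G$ is connected. Example \ref{ex:form} shows that in general the second cannot be dropped.
\end{rem}

The last result concerns the representation zeta function $\zeta_H(s)=\sum_\chi\chi(1)^{-s}$, where $\chi$ runs over the continuous irreducible complex characters of a profinite group $H$. Let $\SL_3^m(\oo)$ be the kernel of $\SL_3(\oo)\to\SL_3(\oo_m)$. We call $m$ \emph{permissible} if the potency and saturability conditions of \cite[Section 2.1]{AKOV1} hold for it.

\begin{main}\label{thm:D}
Suppose that $p\neq3$, and put $u(X)=X^3+X^2-X-1-X^{-1}$. For every permissible $m\geq1$,
\[
\zeta_{\SL_3^m(\oo)}(s)=q^{8m}\,\frac{1+u(q)q^{-3-2s}+u(q^{-1})q^{-2-3s}+q^{-5-5s}}{(1-q^{1-2s})(1-q^{2-3s})}.
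\]
\end{main}

This formula is due to Avni, Klopsch, Onn and Voll \cite[Theorem E]{AKOV1}. It is the application given in \cite{Z}, for $q>2$. We start from the same Poincar\'e series as those papers, and evaluate it by counting matrices of rank one.

\subsection{Background and motivation}
Jambor and Plesken \cite{JP} proved Theorem \ref{thm:A} for $\GL_n$ over rings of length two. Other approaches to that case are due to Prasad, Singla and Spallone \cite{PSS} and to Singla \cite{Si}. Shadows were introduced in \cite{AKOV2}. Lifts with the same shadow always exist for $\mathfrak{sl}_3$ \cite[Lemma 6.4]{AKOV2}, but need not exist for $\mathfrak{sl}_4$ \cite{Z2}.

From \cite{JP,Z} we keep the idea of letting the congruence kernel act first, and of using $b$ as origin. The proof in \cite{Z} identifies the orbits of the kernel with part of a cokernel at level $r+1$. It moves this to level $r$, dualizes, applies the form, and follows the action of $S$ through each step. Theorems \ref{thm:B} and \ref{thm:C} then need separate arguments, the latter involving orders of centralizers. We take the functional $c_x$, at which that chain of identifications ends, as the definition. Its fibres are found at once, because the image of a skew-adjoint map is the orthogonal of its kernel. All three theorems then follow from the identity \eqref{eq:transporter}.

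The factorization of $\Ad_g-1$ in Proposition \ref{prop:log} is, in cases (a) and (b), a standard device in the Kirillov orbit method. The map used in case (c) is the quasi-logarithm of \cite[Section 1.8]{KV}. Sorting elements of $\mathfrak{sl}_3$ by their distance from the irregular locus is an idea from \cite{AKOV1}.

\subsection{Organization of the paper}
Section \ref{sec:schemes} provides a logarithm on the congruence kernel. Section \ref{sec:orbits} proves Theorems \ref{thm:A}--\ref{thm:C} and gives the counterexamples. Section \ref{sec:zeta}, which is independent of these, proves Theorem \ref{thm:D}.

\subsection{Notation}
We write $K=\ker(G_{r+1}\to G_1)$ and $\ad_x(y)=[x,y]$. A bilinear form and its reductions have the same name. An element of a free $\oo_t$-module is \emph{primitive} if it is non-zero modulo $\pp$.

\section{Group Schemes}\label{sec:schemes}

\subsection{Preliminaries}
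Let $I$ be the ideal of integer polynomials in the matrix entries that vanish on $\G$. Then $\Lie(\G)$ is defined by the equations $df(y)=0$ for $f\in I$, where $df$ is the differential at the identity. We use the following standard consequences of smoothness. The lattice $\g$ is a direct summand of $\Mat_n(\oo)$, and $\g_t=\g/\pi^t\g$. The maps $\G(\oo)\to G_t$ are onto, and the kernel of $G_{t+1}\to G_t$ is $1+\pi^t\g_{t+1}$. In particular
\begin{equation}\label{eq:order}
\lvert K\rvert=q^{rd}=\lvert\pi\g_{r+1}\rvert .
\end{equation}

\subsection{Logarithms}
Assumption \ref{ass:prime} is used only in the next proposition. Its three cases are alternatives, and case (a) alone gives the theorems at almost all primes.

\begin{prop}\label{prop:log}
There is a bijection $L\colon K\to\pi\g_{r+1}$ such that, for each $g\in K$,
\[
\Ad_g-1=U_g\circ\ad_{L(g)}
\]
for some linear automorphism $U_g$ of $\g_{r+1}$ with $U_g\equiv1\bmod\pp$.
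\end{prop}

\begin{proof}
By \eqref{eq:order} it is enough to find an injective $L$ with this property.

(a) For $i\geq1$ the valuation of $(i+1)!$ is at most $ei/(p-1)$. Hence $\pi^i/(i+1)!$ lies in $\pp$ and tends to $0$. The usual series $\log$ and $\exp$ are therefore mutually inverse bijections between $1+\pi\Mat_n(\oo)$ and $\pi\Mat_n(\oo)$, and both preserve congruences modulo powers of $\pp$.

Let $g\in\G(\oo)$ with $\bar g=1$, and put $y=\log g$. For every integer $N\geq1$ we have $g^N=\exp(Ny)\equiv1+Ny\bmod N^2$. So, for $f\in I$,
\[
0=f(g^N)\equiv N\,df(y)\mod N^2 .
\]
Thus $df(y)$ is divisible by every $N$, so it is $0$, and $y\in\pi\g$. It follows that $\log$ induces an injection $L\colon K\to\pi\g_{r+1}$. Since $\Ad_g=\exp(\ad_y)$, we may take
\[
U_g=\sum_{i\geq0}\frac{\ad_y^i}{(i+1)!}.
\]

(b) Now $\pi^p=0$ in $\oo_{r+1}$. We work over this ring and use the same formulae, with $\exp$ and $\log$ truncated to degrees less than $p$, and with $i<p-1$ in $U_g$. Let $g\in K$, $y=\log g$ and $f\in I$. The polynomial $f(\exp(Xy))$ has degree less than $p$. It vanishes at $X=0,\dots,p-1$, whose differences are units, so it is zero. Its linear coefficient is $df(y)$, and hence $y\in\pi\g_{r+1}$.

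(c) Write $\rho$ for the representation and for its differential, and put $\tau(x,y)=\tr(\rho(x)\rho(y))$. As $\tau$ has unit determinant, the equations
\[
\tau(L(g),y)=\tr\big((\rho(g)-1)\rho(y)\big),\qquad
\tau(V_gx,y)=\tr\big(\rho(x)\rho(g)\rho(y)\big),
\]
for $x,y\in\g_{r+1}$, define $L(g)\in\pi\g_{r+1}$ and a linear map $V_g\equiv1\bmod\pp$. If $g\neq g'$, then $g^{-1}g'\equiv1+\pi^tz\bmod\pp^{t+1}$ for some $1\leq t\leq r$ and some primitive $z\in\g_{r+1}$. Then $L(g')-L(g)\equiv\pi^tz\bmod\pp^{t+1}$, so $L$ is injective. Finally,
\[
\tau([L(g),x],y)=\tau(L(g),[x,y])=\tr\big([\rho(g),\rho(x)]\rho(y)\big)=\tau(V_g(g.x-x),y),
\]
and we take $U_g=V_g^{-1}$.
\end{proof}

\section{Adjoint Orbits in Lie Lattices}\label{sec:orbits}

\subsection{Action of the congruence kernel}

\begin{lem}\label{lem:kernel}
Two lifts $x$ and $x'$ are $K$-conjugate if and only if $c_x=c_{x'}$.
\end{lem}

\begin{proof}
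Write $x'-x=\pi^rz$. Every $U_g$ fixes $\pi^rz$, because $U_g\equiv1\bmod\pp$. So, for $g\in K$,
\[
g.x=x'\iff U_g[L(g),x]=\pi^rz\iff[L(g),x]=\pi^rz .
\]
As $L(K)=\pi\g_{r+1}$, the two lifts are $K$-conjugate exactly when $\pi^rz$ lies in the image of the endomorphism $\pi\ad_x$ of $\g_{r+1}$.

Let $\cc$ be the kernel of $\pi\ad_x$. By \eqref{eq:inv} the image is contained in $\cc^\perp$. The two are equal, since both have order $\lvert\g_{r+1}:\cc\rvert$; for $\cc^\perp$ this follows from the elementary divisor theorem, as $\det B$ is a unit. Now $\cc$ is the preimage of the centralizer of $a$ in $\g_r$, so $\bar\cc=\s$. Hence $\pi^rz\in\cc^\perp$ if and only if $B(\bar z,\s)=0$, that is, $c_x=c_{x'}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}
We claim that, for any two lifts $x$ and $x'$,
\begin{equation}\label{eq:transporter}
\{\bar g\mid g\in G_{r+1},\ g.x=x'\}=\{\sigma\in S\mid\sigma.c_x=c_{x'}\}.
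\end{equation}
The left side is contained in $S$, as one sees by reducing $g.x=x'$ modulo $\pp^r$. Let $\sigma\in S$. Since $b$ has shadow $S$, there is $h\in G_{r+1}$ with $\bar h=\sigma$ and $h.b=b$. Then $h.(b+\pi^rz)=b+\pi^rh.z$, so $h.x$ is a lift, and $c_{h.x}=\sigma.c_x$ by \eqref{eq:inv}. The elements of $G_{r+1}$ that reduce to $\sigma$ form the coset $Kh$. Thus $\sigma$ belongs to the left side if and only if $h.x$ and $x'$ are $K$-conjugate. By Lemma \ref{lem:kernel} this means that $\sigma.c_x=c_{x'}$, which proves the claim.

The form $B$ is non-degenerate on $\g_1$. So $x\mapsto c_x$ maps the lifts onto $\s^\sharp$, and each fibre has $q^{d-\dim\s}$ elements. Theorem \ref{thm:A} follows because one side of \eqref{eq:transporter} is non-empty exactly when the other is. Theorem \ref{thm:B} is the case $x'=x$. Theorem \ref{thm:C} follows from Theorem \ref{thm:B} and the size of the fibres. \qed

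\subsection{Counterexamples}
The following examples justify Remark \ref{rem:hyp}. Both are built from integral forms of the oscillator Lie algebra.

\begin{exmp}\label{ex:prime}
Let $p$ be any prime, let $\zeta$ be a primitive $p$-th root of unity, and take $\oo=\Z_p[\zeta]$ and $r=p$. Then $q=p$ and $e=p-1$. Since $1+\pp=\langle\zeta\rangle(1+\pp^2)$,
\begin{equation}\label{eq:power}
t^p\equiv1\bmod\pp^{p+1}\qquad\text{for all }t\in1+\pp .
\end{equation}
Let $\G\leq\GL_6$ consist of the block diagonal matrices
\[
g(t,u,v,w)=(t)\oplus\begin{pmatrix}1&u\\0&t^p\end{pmatrix}\oplus
\begin{pmatrix}1&pu&w\\0&t^p&v\\0&0&1\end{pmatrix}.
\]
This closed subgroup scheme is isomorphic to $\mathbb{G}_m\times\mathbb{A}^3$ as a scheme, so it is smooth with connected fibres. In the basis $\xi_t,\xi_u,\xi_v,\xi_w$ of $\g$ given by the coordinates, $\xi_w$ is central and
\begin{equation}\label{eq:brackets}
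[\xi_t,\xi_u]=-p\xi_u,\qquad[\xi_t,\xi_v]=p\xi_v,\qquad[\xi_u,\xi_v]=p\xi_w .
\end{equation}
Take the symmetric form with $B(\xi_u,\xi_v)=1$, $B(\xi_t,\xi_w)=-1$ and all other pairs of basis vectors orthogonal. It satisfies \eqref{eq:inv}.

Let $a$ and $b$ be the images of $\xi_v$ in $\g_p$ and $\g_{p+1}$. We have
\[
g(t,u,v,w).\xi_v=t^p\xi_v+pu\,\xi_w ,
\]
so $g(t,u,v,w)$ fixes $a$ exactly when $\bar t=1$ and $\bar u=0$. The elements $g(1,0,v,w)$ act as $1+v\ad_{\xi_v}$, so they fix $b$ and act trivially on $\g_1$. Hence Assumption \ref{ass:main} holds, and $S$ acts trivially on $\g_1$. By \eqref{eq:brackets}, $\s=\langle\xi_v,\xi_w\rangle$. There are therefore $p^2$ orbits of $S$ in $\s^\sharp$.

On the other hand, by \eqref{eq:power}, an element with $\bar t=1$ and $\bar u=0$ acts on the $p^4$ lifts as the translation by $pu\,\xi_w$. There are $p$ such translations. So the lifts lie in $p^3$ different adjoint orbits.
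\end{exmp}

\begin{exmp}\label{ex:form}
Take $\oo=\Z_3$ and $r=1$, so that Assumption \ref{ass:prime} holds. Let $\G\leq\GL_6$ consist of the matrices
\[
g=M\oplus\begin{pmatrix}1&u&w\\0&\det M&v\\0&0&1\end{pmatrix},
\qquad M\in\mathbb{G}_m^3\rtimes C_3\leq\GL_3,
\]
where $C_3$ is the group of cyclic permutation matrices. Then $\g$ is the direct sum of the abelian lattice $\mathfrak z$ of traceless diagonal matrices in the first block and the lattice \eqref{eq:brackets} with $p$ replaced by $1$. So it has a symmetric form of unit determinant satisfying the first identity in \eqref{eq:inv}.

Let $a$ and $b$ again be the images of $\xi_v$. We have $g.\xi_v=(\det M)\xi_v+u\xi_w$, so both have the shadow $S$ defined by $\det M=1$ and $u=0$. The same formula shows that $K$ acts on the lifts by all the translations in $3\langle\xi_v,\xi_w\rangle$. The adjoint orbits above $a$ thus correspond to the $S$-orbits in $\g_1/\langle\xi_v,\xi_w\rangle$. Moreover $\s=\langle\xi_v,\xi_w\rangle\oplus\bar{\mathfrak z}$, and
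\[
\g_1/\langle\xi_v,\xi_w\rangle\cong\F_3\oplus\F_3^3,\qquad
\s^\sharp\cong\F_3^2\oplus\big(\F_3^3/\langle(1,1,1)\rangle\big).
\]
In both spaces $S$ fixes the first summand and acts on the second by cyclic permutations. The numbers of orbits are $3\cdot11=33$ and $9\cdot5=45$.
\end{exmp}

\section{Representation Zeta Functions}\label{sec:zeta}
In this section $\G=\SL_3$ and $p\neq3$. Assumptions \ref{ass:main} and \ref{ass:prime} are not used.

\subsection{Kirillov orbit method}
By \cite[Proposition 3.1]{AKOV1}, for permissible $m$,
\begin{equation}\label{eq:kirillov}
\zeta_{\SL_3^m(\oo)}(s)=q^{8m}\mathcal P(s+2),\qquad
\mathcal P(s)=1+\sum_{N\geq1}\sum_\omega\lvert\g_N:\Rad\omega\rvert^{-s/2}.
\end{equation}
Here $\omega$ runs over the primitive linear forms $\g_N\to\oo_N$, and $\Rad\omega$ is the radical of the form $(y,z)\mapsto\omega([y,z])$. (In \cite{AKOV1} the terms are grouped by the elementary divisors of this form.) As $p\neq3$, we may write $\omega(y)=\tr(xy)$ for a unique primitive $x\in\g_N$, and $\bar x$ is not scalar. Then $\Rad\omega$ is the centralizer of $x$ in $\g_N$. Since $\Mat_3(\oo_N)=\oo_N\oplus\g_N$, its index equals that of the centralizer of $x$ in $\Mat_3(\oo_N)$.

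\subsection{Centralizers}
Say that a matrix in $\Mat_3(\oo_i)$ has \emph{rank one} if it is a primitive column times a primitive row. Call it \emph{irregular} if it is a scalar plus a matrix of rank one. Irregular matrices are not scalar modulo $\pp$.

\begin{lem}\label{lem:centralizer}
Let $x\in\Mat_3(\oo_N)$ with $\bar x$ not scalar. There is $j\in\{0,\dots,N\}$ such that, for $1\leq i\leq N$, the matrix $x$ is irregular modulo $\pp^i$ if and only if $i\leq j$. In that case its scalar part modulo $\pp^i$ is unique. The centralizer of $x$ has index $q^{6N-2j}$ in $\Mat_3(\oo_N)$.
\end{lem}

\begin{proof}
Choose a basis of the form $f_1,xf_1,f_3$. After subtracting a scalar from $x$, we may assume that $xf_3$ lies in the span of $f_1$ and $f_2=xf_1$. After subtracting a multiple of $f_1$ from $f_3$, we have
\[
x=\begin{pmatrix}0&\alpha&\beta\\1&\gamma&0\\0&\delta&0\end{pmatrix}.
\]
Define $j$ by $(\alpha,\beta,\delta)=\pi^j\oo_N$, as ideals. For a scalar $\mu$, the $2\times2$ minors of $x-\mu$ through the entry in position $(2,1)$ are, up to sign, $\mu$, $\beta$, $\delta$ and $\alpha+\mu(\gamma-\mu)$. So $x-\mu$ has rank one modulo $\pp^i$ exactly when $\mu\equiv0\bmod\pp^i$ and $i\leq j$.

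A matrix commuting with $x$ is uniquely of the form $\lambda_0+\lambda_1x+y$ with $yf_1\in\oo_Nf_3$. Write $yf_1=tf_3$ and $yf_3=uf_1+vf_2-wf_3$. Evaluating $xy=yx$ on the basis gives the conditions
\[
yf_2=t\beta f_1,\qquad u=-\gamma v,\qquad(w,v,t)\wedge(\alpha,\beta,\delta)=0 .
\]
The last equation has $q^{N+2j}$ solutions, as one sees by moving the vector $(\alpha,\beta,\delta)$ to $(\pi^j,0,0)$ with an element of $\GL_3(\oo_N)$. Hence the centralizer has order $q^{3N+2j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
By Lemma \ref{lem:centralizer}, the map $M\mapsto M-\frac13\tr M$ is a bijection from the matrices of rank one over $\oo_i$ to the irregular elements of $\g_i$. The column and the row of $M$ are determined up to rescaling by a unit and its inverse. So the number of irregular elements is
\[
\frac{(q^{3i}-q^{3i-3})^2}{q^i-q^{i-1}}=\nu q^{5(i-1)},\qquad\nu=q^5+q^4+q^3-q^2-q-1 .
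\]
Among the $(q^8-1)q^{8(N-1)}$ primitive elements of $\g_N$, exactly $\nu q^{5(i-1)+8(N-i)}$ therefore have $j\geq i$, for $1\leq i\leq N$. Put $Y=q^{-s}$. Each primitive element contributes
\[
Y^{3N-j}=Y^{3N}+(1-Y)\sum_{i=1}^jY^{3N-i}
\]
to $\mathcal P(s)$. Summing the geometric series gives
\begin{align*}
\mathcal P(s)&=1+\frac{(q^8-1)Y^3}{1-q^8Y^3}+\frac{\nu(1-Y)Y^2}{(1-q^5Y^2)(1-q^8Y^3)}\\
&=\frac{1+(\nu-q^5)Y^2-(\nu+1)Y^3+q^5Y^5}{(1-q^5Y^2)(1-q^8Y^3)}.
\end{align*}
Since $\nu-q^5=q\,u(q)$ and $-(\nu+1)=q^4u(q^{-1})$, the theorem follows from \eqref{eq:kirillov}. \qed

\begin{thebibliography}{9}

\bibitem{AKOV1} N. Avni, B. Klopsch, U. Onn and C. Voll, \emph{Representation zeta functions of compact $p$-adic analytic groups and arithmetic groups}, Duke Math. J. \textbf{162} (2013); arXiv:1007.2900.

\bibitem{AKOV2} N. Avni, B. Klopsch, U. Onn and C. Voll, \emph{Similarity classes of integral $p$-adic matrices and representation zeta functions of groups of type $A_2$}, Proc. Lond. Math. Soc. \textbf{112} (2016); arXiv:1410.4533.

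\bibitem{JP} S. Jambor and W. Plesken, \emph{Normal forms for matrices over uniserial rings of length two}, J. Algebra \textbf{358} (2012).

\bibitem{KV} D. Kazhdan and Y. Varshavsky, \emph{On endoscopic decomposition of certain depth zero representations}, arXiv:math/0408427.

\bibitem{PSS} A. Prasad, P. Singla and S. Spallone, \emph{Similarity of matrices over local rings of length two}, Indiana Univ. Math. J. \textbf{64} (2015); arXiv:1212.6157.

\bibitem{Si} P. Singla, \emph{A canonical section method for conjugacy classes of $\GL_n(\mathcal O_2)$}, arXiv:2608.10468.

\bibitem{Z} M. Zordan, \emph{Adjoint orbits of matrix groups over finite quotients of compact discrete valuation rings and representation zeta functions}, arXiv:1608.05725.

\bibitem{Z2} M. Zordan, \emph{Poincar\'e series of Lie lattices and representation zeta functions of arithmetic groups}, arXiv:1704.04165.

\end{thebibliography}

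\end{document}
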